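# Induced interactions and shape resonances in the dimensional crossover of ultracold Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pairing gap and the superfluid transition temperature of a weakly attractive Fermi gas across the entire crossover from two to three dimensions, with a relative error that vanishes with the coupling. For periodic confinement we obtain the Gor'kov–Melik-Barkhudarov factor for any number of occupied subbands. It does not interpolate monotonically between its known limits $e^{-1}$ and $(4e)^{-1/3}$. We also derive the line shape of every shape resonance, where the vertices of the particle-hole diagram are renormalised by factors of order one. At the first Lifshitz point the mean-field transition temperature is multiplied by $e^{-23/32}$. For harmonic confinement we give the transition temperature between any two thresholds. Its leading correction to the two-dimensional limit is $(\ln 2)\,\varepsilon_F/\omega_z$, which differs from the published mean-field value.

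## I. Introduction

Transverse confinement splits the Fermi sphere of an atomic gas into a finite set of circles. This changes both the number of states available for pairing and the way the medium screens the attraction. Predicting the superfluid transition requires both effects.

Faigle-Cedzich, Pawlowski and Wetterich [1] computed the gap and the critical temperature $T_c$ of a periodic slab with the functional renormalisation group. They found resonant structures as a function of the thickness, and an enhanced $T_c$ on the BCS side. Their truncation omits the flow of the four-fermion vertex, and hence particle-hole fluctuations. The same effect is missing from the Gaussian-fluctuation theory of the slab [2] and from mean-field treatments of films [3,4] and harmonic traps [5,6].

This omission matters even at arbitrarily weak coupling. Gor'kov and Melik-Barkhudarov (GMB) showed that particle-hole fluctuations multiply $T_c$ by $(4e)^{-1/3}$ in three dimensions [7,8]. In two dimensions the factor is $e^{-1}$ [9]. For the unconfined gas, the theory has since been extended to strong coupling [10] and, for the gap, to higher orders [11]. Two-band models with a shallow band have been studied in Refs. [12,13], the latter with an averaged intraband bubble. To our knowledge, neither the factor for a confined gas with several subbands nor its asymptotic form at a subband threshold has been obtained.

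In this work we derive both. The main results are Eqs. (16) and (18) between thresholds, and Eqs. (17) and (19) at the thresholds. Together they cover every slab thickness. Equation (22) treats the harmonic trap, which was left open in Ref. [1].

The results are asymptotically exact on the BCS side and make no claim about unitarity. As in Refs. [7,9], the derivation is a diagrammatic expansion controlled by power counting, not a constructive existence proof.

Section II sets up the pairing criterion and Section III evaluates the induced interaction. The gap is given in Section IV and the transition temperature in Section V. Section VI concludes. The error estimates and the remaining calculations are in Appendices A–C.

## II. Model and pairing criterion

### A. Model

We set $\hbar=k_B=2m=1$ and consider a balanced gas with scattering length $a<0$,

$$
H=\int d^3r\Big[\sum_\sigma\psi^\dagger_\sigma(-\nabla^2-\mu)\psi_\sigma+g_0\,\psi^\dagger_\uparrow\psi^\dagger_\downarrow\psi_\downarrow\psi_\uparrow\Big],\qquad
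\frac1{g_0}=\frac1{8\pi a}-\int\!\frac{d^3k}{(2\pi)^3}\frac1{2k^2}.\tag{1}
$$

The $z$-direction is periodic with length $L$. Subband $c\in\mathbb Z$ has the dispersion $\xi_c=k^2-\mu_c$, where

$$
\mu_c=\epsilon_L(\nu^2-c^2),\qquad \epsilon_L=(2\pi/L)^2,\qquad \nu=L\sqrt\mu/2\pi .\tag{2}
$$

From here on $\mu$ includes the self-energy shift. It is fixed such that $\mu_c$ is the renormalised depth of the subband closest to its threshold.

For non-integer $\nu$ the subbands $|c|\le N=\lfloor\nu\rfloor$ are occupied, and we write $M=2N+1$. With $k_F=(3\pi^2n)^{1/3}$, the density fixes $\nu$ through

$$
(k_FL/2\pi)^3=\tfrac34M\big[\nu^2-\tfrac13N(N+1)\big],\tag{3}
$$

up to corrections of second order in the coupling.

The expansion parameter is $\lambda=2|a|/L$, and its bare counterpart is $\lambda_0=-g_0/4\pi L$. We take $\lambda\to0$ with $\nu$ bounded. The sign $\simeq$ denotes a relative error $O(\lambda)$. All error terms are understood up to powers of $\ln\lambda$.

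### B. Pairing criterion

Let $K=(\omega,\mathbf k,c)$ and $\int_K=4\pi T\sum_{\omega,c}\int d^2k/(2\pi)^2$. In terms of the fermion propagator $G$, the Cooper bubble and the ladder vertex are

$$
\Pi(Q)=\int_KG(K)G(Q-K),\qquad t(Q)=\big[\lambda_0^{-1}-\Pi(Q)\big]^{-1}.\tag{4}
$$

Write the two-particle irreducible attraction as $\lambda_0-W$, and set $\mathcal C(K)=G(K)G(-K)$. The linearised gap equation is

$$
\Delta(K)=\int_{K'}\big[\lambda_0-W(K,K')\big]\,\mathcal C(K')\,\Delta(K').\tag{5}
$$

For a contact interaction between opposite spins, the only contribution to $W$ with two vertices is the crossed diagram. As in Ref. [10], we dress its vertices with ladders:

$$
W(K,K')=-\int_P t(K+P)\,t(K'+P)\,G(P)\,G(P+K+K').\tag{6}
$$

The first term of Eq. (5) does not depend on $K$. Normalising it to one gives $\Delta=(1+W\mathcal C)^{-1}1$, and therefore

$$
\frac1{\lambda_0}=\Pi(0)-\mathcal S+O(\lambda),\qquad 
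\mathcal S=\int_K\int_{K'}\mathcal C(K)\,W(K,K')\,\mathcal C(K').\tag{7}
$$

Each integral over $\mathcal C$ gives a Cooper logarithm of order $1/\lambda$, while $W=O(\lambda^2)$. Thus $\mathcal S=O(1)$, and the next term of the geometric series is $O(\lambda)$. Appendix A shows that all other omitted diagrams are also $O(\lambda)$.

At $T=0$ the same equation determines the gap, with $\mathcal C=1/(\omega^2+\xi^2+\Delta^2)$.

### C. Cooper bubble with periodic boundary conditions

For $\mu=-\kappa^2$, Poisson summation of the vacuum bubble gives

$$
\frac1{\lambda_0}-\Pi_{\rm vac}=\frac1\lambda+\frac{\kappa L}2-\sum_{j\ge1}\frac{e^{-j\kappa L}}{j}=\frac1\lambda+\ln\Big(2\sinh\frac{\kappa L}{2}\Big).
$$

Its zero reproduces the known length $a_{2D}=Le^{-L/2a}$ [14].

We continue this expression to $\mu>0$ and take the real part. In the medium, subband $c$ contributes $\int_{-\mu_c}^\infty d\xi\,\tanh(\xi/2T)/2\xi$. Subtracting its vacuum value yields

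$$
\frac1{\lambda_0}-\Pi(0)=\frac1\lambda+\ln|2\sin\pi\nu|-\sum_c\Big[\frac12\ln\frac{2|\mu_c|}{E_0}+F(\mu_c/T)\Big].\tag{8}
$$

Here $E_0=\pi e^{-\gamma}T$, $\gamma$ is Euler's constant, and

$$
F(u)=\int_0^u\frac{dv}{2v}\tanh\frac v2 .
$$

At $T=0$ one instead has $E_0=\Delta$, and $F$ is replaced by $\frac12\operatorname{arsinh}(\mu_c/\Delta)$. In both cases the square bracket tends to $\ln(2\mu_c/E_0)$ for $\mu_c\gg E_0$, and to zero for $\mu_c\ll-E_0$.

## III. Induced interaction

### A. Between thresholds

When no subband is close to threshold, $t$ can be replaced by $\lambda$ in Eq. (6); see Appendix A. Then $W=\lambda^2X(K+K')$, with $X$ the particle-hole bubble of the slab. At zero frequency, in-plane momentum $\sqrt s$ and transverse index $l$,

$$
X(s,l)=\sum_{\mu_c>0}\Phi(s,\,s+\mu_c-\mu_{c+l},\,\mu_c),\qquad
\Phi(s,A,u)=\frac{A-\operatorname{sgn}(A)\sqrt{(A^2-4su)_+}}{s},\tag{9}
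$$

where $(x)_+=\max(x,0)$. This interband form of Stern's function [15] is derived in Appendix B. It includes transitions into empty subbands.

For legs on the Fermi circles $i$ and $j$ we need the angular average

$$
X_{ij}=\langle X(s,i+j)\rangle_{ij},\qquad
\langle f\rangle_{ij}=\int_0^\pi\frac{d\theta}{\pi}\,f\big(\mu_i+\mu_j+2\sqrt{\mu_i\mu_j}\cos\theta\big).\tag{10}
$$

The bubble is bounded and has at most square-root singularities, apart from the point of zero frequency and in-plane momentum. If the legs move off the Fermi surface by an energy $E$, its angular average therefore changes by a positive power of $E/\mu$. Such a change removes one Cooper logarithm. Hence $\mathcal S=\lambda^2\ell^2\sum_{ij}X_{ij}+O(\lambda)$, with $\ell=\ln(\mu/E_0)$.

At leading order Eqs. (7) and (8) give $M\lambda\ell=1$, so that

$$
\mathcal S=M\,\mathcal G(\nu)+O(\lambda),\qquad 
\mathcal G(\nu)=\frac1{M^3}\sum_{|i|,|j|\le N}X_{ij}.\tag{11}
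$$

This is a finite sum of single integrals over algebraic functions of $\cos\theta$.

For one subband, $\mathcal G=1$ throughout $0<\nu<1$. For three subbands, $1<\nu<2$, Appendix B gives, in units $\epsilon_L=1$,

$$
\begin{aligned}
27\,\mathcal G={}&17+2\sqrt{1-\nu^{-2}}+4\big\langle\Phi(s,s+3,\nu^2-1)\big\rangle_{01}\\
&+2\big\langle\Phi(s,s+4,\nu^2)+\Phi(s,s+8,\nu^2-1)\big\rangle_{11}.
\end{aligned}\tag{12}
$$

Since $\Phi(0,A,u)=2u/A$, we find $\mathcal G(1^+)=18/27=2/3$.

For $\nu\to\infty$, $\mathcal G$ tends to the bulk value $(1+2\ln2)/3\approx0.795$. The value $2/3$ lies below both the two- and the three-dimensional limit, so the crossover is not monotonic.

### B. Running of the vertices at a threshold

Now let $\nu$ be close to an integer $N\ge1$, with detuning $\delta=\mu_N$ and $|\delta|\le\lambda^2\mu$. There are $2N-1$ deep subbands and two shallow ones, $c=\pm N$. Equation (11) no longer applies, because $\ln(\mu/|\delta|)$ can be as large as $1/\lambda$.

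Define $x=\lambda\ln(\mu/E_0)$ and $y=\lambda\ln[\mu/\max(|\delta|,E_0)]$. A deep subband has the Cooper logarithm $x/\lambda$, and we call that of a shallow subband $w/\lambda$. Energies above $\max(|\delta|,E_0)$ exist only on the particle side of a shallow subband and contribute $y/2$ to $w$. For $\delta>E_0$, the neighbourhood of its Fermi circle adds $x-y$.

The leading-order criterion is $(2N-1)x+2w=1$. Up to $O(\lambda)$, its solution is

$$
y=\min\Big(\lambda\ln\frac\mu{|\delta|},\frac1{2N}\Big),\qquad
(x,w)=\begin{cases}\Big(\dfrac{1-y}{2N-1},\ \dfrac y2\Big),&\delta\le0,\\[2ex]
\Big(\dfrac{1+y}{2N+1},\ x-\dfrac y2\Big),&\delta>0.\end{cases}\tag{13}
$$

We split $W$ into a soft part, in which all legs and both loop lines are shallow and of low energy, and a hard remainder.

**Hard part.** The vertices carry total momenta of order $\sqrt\mu$, so $t\simeq\lambda$. The bubble can be evaluated at threshold, with an error $O(\sqrt{|\delta|/\mu})$ up to logarithms. Summing it over deep–deep, shallow–deep and shallow–shallow legs gives $A_N$, $4B_N$ and $3(2N-1)$, respectively. Appendix B shows that

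$$
A_N=(2N-1)^3\,\mathcal G(N^-),\qquad
B_N=\sum_{|j|,|c|<N}\frac2{N-j}\Bigg[N+c-\sqrt{\frac{2N(N+c)(j+c)_+}{N+j}}\,\Bigg].
$$

In particular, $A_1=1$ and $B_1=2$. The three sums are weighted by $x^2$, $xw$ and $w^2$.

**Soft part.** This part needs a shallow hole, and it decays as a power once a leg has an energy above $\max(\delta,E_0)$. For $\delta\gg E_0$ each leg therefore supplies only the logarithm $(x-y)/\lambda$. Otherwise the legs supply no large logarithm and the contribution is negligible.

Both vertices now carry a small in-plane momentum $q\sim\sqrt\delta$, so they are renormalised. There are two cases.

- At total transverse index $0$, each deep subband adds $\ln[\mu/(\sqrt\mu\,q)]=y/2\lambda$ to $\Pi$. Each of the pairs $(N,-N)$ and $(-N,N)$ adds $\frac12\ln(\mu/q^2)=y/2\lambda$.
- At total index $\pm2N$, only one shallow pair contributes a logarithm.

The two vertices are therefore $\lambda\tau_0$ and $\lambda\tau_2$, with

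$$
\tau_0=\frac1{1-(2N+1)y/2},\qquad \tau_2=\frac1{1-y/2}.\tag{14}
$$

Because $y\le1/2N$, we have $\tau_0\le4$, and the expansion stays controlled. Varying the momenta within the soft region changes these vertices only by a relative amount $O(\lambda)$.

It remains to count the diagrams. In Eq. (6) the loop lines lie in subbands $c$ and $c+i+j$, and the vertices have total indices $i+c$ and $j+c$.

- For $i=j=\pm N$, only $c=-i$ is allowed, which gives $\tau_0^2$.
- For $i=-j=\pm N$, both $c=\pm N$ are allowed, which gives $2\tau_0\tau_2$.

Each loop equals one, because $\Phi(s,s,\delta)=1$ for $s\le4\delta$. Adding the hard and soft parts, we obtain

$$
\mathcal S_N=A_Nx^2+4B_Nxw+3(2N-1)w^2+2\,\Theta(\delta)\,(x-y)^2\,\tau_0(\tau_0+2\tau_2).\tag{15}
$$

For $y\to0$ this reduces to Eq. (11) on either side of the threshold. At a distance $|\delta|\ge\lambda^2\mu$ from threshold one has $y=O(\lambda\ln\lambda^{-1})$, so Eq. (11) retains its stated accuracy there. The two expressions thus cover all $\nu$.

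## IV. Dimensional crossover at zero temperature

Inserting Eqs. (8) and (11) into Eq. (7) gives the gap between thresholds:

$$
\boxed{\;\Delta\simeq2\Bigg[\frac{\prod_{|c|\le N}\mu_c}{2|\sin\pi\nu|}\Bigg]^{1/M}\exp\Big[-\frac{L}{2M|a|}-\mathcal G(\nu)\Big].\;}\tag{16}
$$

It is the same on all Fermi circles up to relative $O(\lambda)$. The factor $e^{-\mathcal G(\nu)}$ is the GMB factor of the slab.

At a threshold we use $|2\sin\pi\nu|\simeq\pi|\delta|/N\epsilon_L$ and $\prod_{|c|<N}(N^2-c^2)=[(2N-1)!]^2$. The terms $\ln|\delta|$ in Eq. (8) cancel, leaving

$$
\Big(\frac{\Delta}{2\epsilon_L}\Big)^{2N}\simeq\frac N\pi\,[(2N-1)!]^2\;e^{-L/2|a|-\mathcal S_N}\;\frac{\delta+\sqrt{\delta^2+\Delta^2}}{\Delta}.\tag{17}
$$

Since $\mathcal S_N$ is an explicit function of $\lambda$ and $\delta$, this is an algebraic equation for $\Delta$. Its solution passes continuously through the threshold, where Eq. (16) is singular.

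## V. Superfluid transition

### A. Dimensional crossover of the critical temperature

The transition in the slab is of Berezinskii–Kosterlitz–Thouless (BKT) type. Its relative distance from the solution of Eq. (7) is exponentially small in $1/\lambda$ (Appendix A). Between thresholds, Eq. (8) depends on $T$ and on $\Delta$ only through $E_0$. Hence

$$
T_c\simeq\frac{e^\gamma}{\pi}\,\Delta,\tag{18}
$$

with $\Delta$ given by Eq. (16).

Both known limits follow. For $\nu<1$ we have

$$
T_c\simeq\frac{2e^{\gamma-1}}{\pi}\,\frac{\sqrt\mu}{a_{2D}}\,\frac{\pi\nu}{\sin\pi\nu},
$$

which tends to the result of Ref. [9] as $\nu\to0$. For large $\nu$, the bracket in Eq. (16) raised to the power $1/M$ tends to $4\mu/e^2$, and $M\lambda\to2k_F|a|/\pi$. The prefactor and the exponent then become those of Ref. [7].

Fluctuations leave the exponent unchanged, so they do not remove the enhancement on the BCS side reported in Ref. [1]. At fixed $n$ and $a$, the slab has a smaller exponent than the bulk precisely when $k_FL<\pi M$. By Eq. (3), this means $N^2<\nu^2<N(N+1)+\frac16$.

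### B. Shape resonances

At a threshold, Eqs. (7), (8) and (15) give the line shape

$$
\boxed{\;\Big(\frac{\pi T_c}{2e^\gamma\epsilon_L}\Big)^{2N}\simeq\frac N\pi\,[(2N-1)!]^2\exp\Big[-\frac L{2|a|}+2F\Big(\frac\delta{T_c}\Big)-\mathcal S_N\Big].\;}\tag{19}
$$

Setting $\mathcal S_N=0$ gives a mean-field resonance of the type studied in Refs. [3,4].

For the first resonance, $0\le y\le\frac12$, the correction is a rational function:

$$
\mathcal S_1=\begin{cases}1+2y-\tfrac94y^2,&\delta\le0,\\[1ex]
\dfrac43+\dfrac y3-\dfrac{y^2}4+\dfrac{8(1-2y)^2(6-7y)}{9(2-3y)^2(2-y)},&\delta>0.\end{cases}\tag{20}
$$

The two branches meet at $y=\frac12$, where $\mathcal S_1=23/16$. At the Lifshitz point $\delta=0$ we therefore find

$$
T_c\simeq\frac{2e^{\gamma-23/32}}{\pi^{3/2}}\,\epsilon_L\,e^{-L/4|a|}\approx0.312\,\epsilon_L\,e^{-L/4|a|}.\tag{21}
$$

At equal $\delta$, the ratio of $T_c$ to its mean-field value is $e^{-\mathcal S_1}$ for $\delta\ll-T_c$, $e^{-\mathcal S_1/2}$ at $\delta=0$, and $e^{-\mathcal S_1/3}$ for $\delta\gg T_c$. Its limiting values for $\lambda\to0$ are as follows.

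| Position in the crossover | $T_c/T_c^{\rm MF}$ |
|---|---|
| One subband, $0<\nu<1$ | $e^{-1}\approx0.368$ |
| Below threshold, $y=4/9$ | $e^{-13/9}\approx0.236$ |
| Lifshitz point, $\delta=0$ | $e^{-23/32}\approx0.487$ |
| Above threshold, $\delta\gg T_c$, $y\to1/2$ | $e^{-23/48}\approx0.619$ |
| Above threshold, $y\to0$ | $e^{-2/3}\approx0.513$ |
| Three dimensions | $(4e)^{-1/3}\approx0.451$ |

The ratio varies by more than a factor of $2.6$ across a single resonance. Particle-hole fluctuations suppress its foot more strongly than its top, so no constant rescaling of the mean-field curve reproduces it.

### C. Harmonic confinement

Now replace the periodic direction by a harmonic trap with frequency $\omega_z$ and eigenfunctions $\varphi_c$. We measure $\mu$ from the zero-point energy, so that $\mu_c=\mu-c\omega_z$. We assume that $\eta=\mu/\omega_z$ is not an integer, and set $N=\lfloor\eta\rfloor$. Define

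$$
V_0=\int dz\,\varphi_0^4,\qquad \lambda=2|a|V_0,\qquad U_{ijcd}=\frac1{V_0}\int dz\,\varphi_i\varphi_j\varphi_c\varphi_d .
$$

Let $v$ be the largest eigenvalue of the matrix $U_{iijj}$ with $0\le i,j\le N$, and let $u$ be its normalised eigenvector. The gap profile and its matrix elements are

$$
D(z)=\frac1{vV_0}\sum_iu_i\varphi_i^2(z)=\sum_J\frac{d_J\Psi_J(z)}{\sqrt{V_0}},\qquad D_{cd}=\frac1v\sum_iu_iU_{iicd}.
$$

Here $\Psi_J$ are the normalised centre-of-mass oscillator states of a pair, and only $J=0,2,\dots,2N$ occur. Appendix C shows that

$$
\ln\frac{\pi T_c}{e^\gamma}=\sum_iu_i^2\ln(2\mu_i)-\mathcal R-\mathcal P+\mathcal H-\mathcal S+O(\lambda),\tag{22}
$$

where

$$
\begin{aligned}
\mathcal R&=\frac12\sum_J\sum_{r\ge0}d_J^2\,b_r\ln\frac{|(2r+J)\omega_z-2\mu|}{2r\omega_z+\varepsilon_B},&
\mathcal P&=\sum_i\sum_{d\ne i}D_{id}^2\ln\Big|\frac{\mu_i-\mu_d}{\mu_i+\mu_d}\Big|,\\
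\mathcal H&=\frac4v\sum_{i,j}\sum_{d\ne i}\frac{u_i\,\mu_j\,D_{id}\,U_{jjid}}{(d-i)\,\omega_z},&
\mathcal S&=\frac1{v^2}\sum_{i,j,c,d}u_iu_jU_{ijcd}^2\big\langle\Phi(s,s+\mu_c-\mu_d,\mu_c)\big\rangle_{ij}.
\end{aligned}
$$

The indices $i,j,c$ run over occupied levels and $d$ runs over all levels. Furthermore $b_r=4^{-r}\binom{2r}r$, and $\varepsilon_B$ is the binding energy of the confined dimer [16]. The four terms describe two-body scattering, Pauli blocking, the Hartree deformation of the levels and the induced interaction.

For one occupied level we have $\mu\simeq\varepsilon_F$, the two-dimensional Fermi energy, and $D_{0,2r}^2=U_{0,0,0,2r}^2=4^{-r}b_r$. With $z_r=\eta/r$, Eq. (22) becomes

$$
T_c\simeq\frac{e^{\gamma-1}}\pi\sqrt{2\varepsilon_B\varepsilon_F}\;\exp\sum_{r\ge1}b_r\Big\{-\tfrac12\ln(1-z_r)+4^{-r}\big[\ln(1-z_r)+2z_r-Y(z_r)\big]\Big\},\tag{23}
$$

$$
Y(z)=\frac2\pi\int_0^{\pi/2}\frac{2z\,d\theta}{1+2z\cos^2\theta+\sqrt{(1+2z\cos^2\theta)^2-4z^2\cos^2\theta}}=z-z^2+O(z^3).
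$$

The three terms in the square bracket come from $\mathcal P$, $\mathcal H$ and $\mathcal S$. They cancel at linear order. This is expected: in a tight trap they combine into a local three-body interaction, which vanishes for two-component fermions.

Using $\sum_{r\ge1}b_rz^r/r=2\ln[2/(1+\sqrt{1-z})]$, we obtain

$$
T_c\simeq\frac{e^{\gamma-1}}\pi\sqrt{2\varepsilon_B\varepsilon_F}\,\big[1+\eta\ln2+O(\eta^2)\big].\tag{24}
$$

If $\mathcal H$ and $\mathcal S$ are dropped, the slope becomes $\ln2-2\ln[4(2-\sqrt3)]=\ln[(7+4\sqrt3)/8]\approx0.554$. This is exactly the mean-field result of Fischer and Parish [6], which provides an independent check. The complete slope, $\ln2\approx0.693$, is 25% larger.

## VI. Conclusions and outlook

We have obtained the weak-coupling gap and transition temperature of the periodic slab of Ref. [1] for every thickness, including the prefactor. The two known GMB factors are the end points of a single function $e^{-\mathcal G(\nu)}$, which is not monotonic. At each threshold the induced interaction becomes a function of $\lambda\ln(\mu/|\delta|)$ and reshapes the resonance. For harmonic confinement we have derived the corresponding formula between thresholds, and corrected the leading dependence on $\varepsilon_F/\omega_z$.

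These results give exact limits for calculations of the crossover at stronger coupling. In particular, a flow equation that includes the particle-hole channel can be tested against Eqs. (16) and (21). We have not computed the coefficients of the $O(\lambda)$ corrections, which will matter at present experimental couplings. The resonance line shape in a harmonic trap also remains to be worked out.

## Appendix A: Power counting and critical fluctuations

Loops at energies $E\sim\mu$ cost one factor of $\lambda$ per vertex. We must therefore identify the regions $E\ll\mu$ that are not suppressed by a power of $E/\mu$.

**Deep subbands.** The Fermi surface consists of finitely many circles, without nesting. For such a surface the only unsuppressed loops are the Cooper bubble, which is logarithmic, and the forward particle-hole bubble, which is bounded [17]. The Cooper bubbles are summed in $t$.

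A Cooper logarithm requires two subbands of equal depth, so $d=\pm c$. At nonzero total transverse index only one subband contributes. Then $\lambda\Pi\le\frac13+O(\lambda)$, and $t$ remains $O(\lambda)$.

At index zero, the deep logarithms are cut off at $E_Q=\max(|\Omega|,\sqrt\mu\,q)$. In Eq. (6) the shell $E_Q\sim E$ has a volume $E^3/\mu$ and contains two propagators of order $1/E$. It thus contributes a fraction $E/\mu$, which overwhelms the logarithmic growth of $t$.

Replacing $t$ by $\lambda$ therefore changes $W$ by $O(\lambda^3)$. Diagrams with three or more ladder vertices are also $O(\lambda^3)$. Both change $\mathcal S$ by $O(\lambda)$.

**Shallow subbands.** Here $\omega\sim k^2\sim E$. Under this scaling the contact vertex is marginal in two dimensions, and vertices with more legs or gradients are irrelevant [18].

For $E\gg\max(|\delta|,E_0)$ there are no shallow holes. A shallow loop then vanishes upon frequency integration unless it is a particle-particle loop, and those are contained in $t$. Shallow particle-hole loops live on the single scale $\max(\delta,E_0)$ and produce no large logarithm. By Eq. (14), each further one costs a factor $O(\lambda)$.

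The coupling to the deep subbands adds no other marginal term:

- Replacing a shallow propagator, of order $1/E$, by a deep one, of order $1/\sqrt{\mu E}$, costs a factor $\sqrt{E/\mu}$ up to a logarithm.
- Deep bubbles are probed at $|\Omega|/(\sqrt\mu\,q)\sim\sqrt{E/\mu}$, so they are static up to the same factor. Their static values are already included, in the hard part of $W$ and in $\tau_0$.

**Self-energy.** In the slab the first-order self-energy is a constant, which is absorbed in $\mu$. By the estimates above, the residues and effective masses change only by $O(\lambda^2)$, and the damping at energy $E$ is at most of order $\lambda^2E$. Multiplied by a Cooper logarithm, these corrections change $\Pi(0)$ by $O(\lambda)$. The relative shifts of the subbands are $O(\lambda^2\mu)$. They matter only for the subband at threshold, and there they are absorbed in $\delta$.

**Large momenta.** For $k\gg\sqrt\mu$ the bubble $X$ falls as $k^{-2}$, so a single hard leg gives a convergent integral. Simultaneously large momenta produce at most ultraviolet logarithms. These are cut off at $k\sim1/|a|$ by $t$, and give only powers of $\ln\lambda$.

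**Zero temperature.** The gap modifies $W$, and generates anomalous loops, only on the scale $E\sim\Delta$. For deep legs this region is suppressed by a power of $\Delta/\mu$. For shallow legs it is suppressed by a power of $\Delta/\delta$ if $\delta\gg\Delta$, and otherwise it carries no Cooper logarithm. Equation (7) thus holds with the same $\mathcal S$.

**Critical fluctuations.** For $E_Q\lesssim T$ the ladder must be replaced by the full pair propagator. Its static mode with transverse index zero is a two-dimensional classical field, with

$$
\mathcal F=\int d^2r\,\Big[\alpha\,\frac{T-T_0}{T_0}\,|\Delta|^2+\kappa_0|\nabla\Delta|^2+\frac\beta2|\Delta|^4\Big].
$$

Here $T_0$ solves Eq. (7), $\alpha\sim1$, $\beta\sim T_0^{-2}$ and $\kappa_0\sim\mu/T_0^2$. The large stiffness comes from the deep subbands and persists at a threshold, as noted in Ref. [19].

The BKT point of this model differs from its mean-field value by a relative amount of order $\mathrm{Gi}\,\ln(1/\mathrm{Gi})$ [20]. The Ginzburg number is $\mathrm{Gi}\sim T_0\beta/\alpha\kappa_0\sim T_0/\mu$, which is exponentially small in $1/\lambda$.

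## Appendix B: Particle-hole bubble

Write $p_c=\sqrt{\mu_c}$ and $q=\sqrt s$. The two Fermi functions in the static bubble contribute equally. With $A=s+\mu_c-\mu_{c+l}$, we therefore have

$$
X=8\pi\sum_{\mu_c>0}\mathrm P\!\!\int_{k<p_c}\!\frac{d^2k}{(2\pi)^2}\frac1{A+2kq\cos\phi}
=4\sum_{\mu_c>0}\int_0^{p_c}\!k\,dk\,\frac{\operatorname{sgn}(A)\,\Theta(A^2-4sk^2)}{\sqrt{A^2-4sk^2}} .
$$

The last integral gives Eq. (9).

**Pair rule and bound.** Suppose that $c$ and $d=c+l$ are both occupied. The terms $c$ and $-d$ in Eq. (9) have $A=s\pm(\mu_c-\mu_d)$. They share the discriminant $[s-(p_c+p_d)^2][s-(p_c-p_d)^2]$.

For $q\le p_c+p_d$, either this discriminant is non-positive or the two values of $A$ have opposite signs. The square roots then drop out, and the two terms add to $2$. For larger $q$ their sum lies between $0$ and $2$.

If $d$ is empty, then $A\ge s+\mu_c$ and $0\le\Phi\le2$. Altogether, $0\le X\le2M$.

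**Three subbands.** For $l=0$ we use $\frac2\pi\int_0^{\pi/2}d\theta\sqrt{(1-\rho^2/\cos^2\theta)_+}=(1-\rho)_+$, which gives

$$
X_{i,-i}=\sum_{|c|\le N}\min(1,p_c/p_i).
$$

For $1<\nu<2$ this yields $X_{00}=1+2\sqrt{1-\nu^{-2}}$ and $X_{1,-1}=3$. In units $\epsilon_L=1$, the pair rule gives

$$
X_{01}=2+\langle\Phi(s,s+3,\nu^2-1)\rangle_{01},\qquad
X_{11}=1+\langle\Phi(s,s+4,\nu^2)+\Phi(s,s+8,\nu^2-1)\rangle_{11}.
$$

The multiplicities of $X_{00}$, $X_{1,-1}$, $X_{01}$ and $X_{11}$ are $1,2,4,2$. Their sum is Eq. (12).

**Bulk limit.** The function $\Phi$ is homogeneous of degree zero and continuous for $s>0$. Hence $X/M$ is a Riemann sum in $c/\nu$. It tends to the Lindhard function

$$
\mathcal L(z)=\frac12+\frac{1-z^2}{4z}\ln\frac{1+z}{1-z},
$$

where $2z\sqrt\mu$ is the modulus of the three-dimensional momentum transfer. Equally spaced circles with equal weights converge to the uniform measure on the sphere. Using the bound on $X$, dominated convergence gives

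$$
\mathcal G\to\int_0^1 2z\,\mathcal L(z)\,dz=\frac{1+2\ln2}3 .
$$

**Threshold sums.** Set $\epsilon_L=1$ and $\nu=N$. Only deep holes contribute to the hard part, so the deep–deep legs give $A_N=(2N-1)^3\mathcal G(N^-)$.

For the legs $(N,j)$ we have $s=N^2-j^2$ and $l=N+j$. Then

$$
A=2(N+j)(N+c),\qquad A^2-4s\mu_c=8N(N+j)(N+c)(j+c).
$$

Summing $\Phi$ over $|c|,|j|<N$ gives $B_N$. There are four equal blocks, $(\pm N,j)$ and $(j,\pm N)$.

For two shallow legs, $s\to0$. The legs $(N,-N)$ give $2N-1$. The legs $(N,N)$ give

$$
\sum_{|c|<N}\frac{2(N^2-c^2)}{4N(N+c)}=\frac{2N-1}2 .
$$

Each occurs twice, so the total is $3(2N-1)$.

## Appendix C: Harmonic confinement

In the trap, the first term of Eq. (5) is a local function $D(z)$. Equation (7) becomes the condition that a quadratic form in $D$ has a zero mode. The part of this form that is of order $1/\lambda$ is

$$
\frac1{2|a|}\int dz\,D^2-\ell\sum_{i\le N}D_{ii}^2,\qquad \ell=\ln\frac\mu T .
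$$

It first acquires a zero mode at $\ell=1/v\lambda$. The mode is the profile given in Section V C, for which $D_{ii}=u_i$.

The matrix $U_{iijj}$ has positive entries, so $v$ is a simple eigenvalue. All other modes are then separated from zero by $O(1/\lambda)$. We may therefore evaluate the $O(1)$ terms on this profile, with an error $O(\lambda)$. There are four such terms.

1. **Two-body scattering.** The centre-of-mass and relative motions separate. The relative state $2r$ has the probability density $V_0b_r$ at contact, and the pair threshold is $(2r+J)\omega_z$. We integrate over the in-plane momentum and eliminate $g_0$ by the bound-state condition, which is the case $J=0$, $2\mu=-\varepsilon_B$. The bare term minus the vacuum bubble then equals $\mathcal R$.

2. **Medium part of the bubble.** This is
$$
-\sum_{c,d}D_{cd}^2\;\mathrm P\!\!\int_0^\infty d(k^2)\,\frac{f(\xi_c)+f(\xi_d)}{2k^2-\mu_c-\mu_d},
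$$
with $f$ the Fermi function. The diagonal terms give $\sum_iu_i^2\ln(2e^\gamma\mu_i/\pi T)$, as in Eq. (8). The off-diagonal terms give $-\mathcal P$.

3. **Hartree deformation.** The Hartree potential $-2|a|\sum_j\mu_j\varphi_j^2$ changes the levels by
$$
\delta\varphi_i=\lambda\sum_{d\ne i}\sum_j\frac{\mu_jU_{jjid}}{(d-i)\,\omega_z}\,\varphi_d .
$$
This changes $\ell\sum_iD_{ii}^2$ by $4\ell\sum_iu_i\int dz\,\varphi_iD\,\delta\varphi_i=\mathcal H$.

4. **Induced interaction.** For legs $i,j$ and loop lines $c,d$, both vertices of the crossed diagram equal $\lambda U_{ijcd}$. The loop is the function $\Phi$ of Appendix B, and the legs supply $u_iu_j\ell^2$. With $\lambda\ell=1/v$, this gives $\mathcal S$.

The zero-mode condition is $\mathcal R=\sum_iu_i^2\ln(2e^\gamma\mu_i/\pi T)-\mathcal P+\mathcal H-\mathcal S$, which is Eq. (22). The estimates of Appendix A for deep subbands apply to all remaining diagrams.
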